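\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\oD}{\overline{D}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Density of oscillating wandering domains]{A sharp threshold for the density of oscillating wandering domains of $p$-adic entire maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

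\begin{abstract}
Esparza-Amador and Kiwi proved that oscillating wandering domains occur densely in families of entire maps over $\Cp$ whose zeros have distinct, generic absolute values. We remove the genericity, perturb only one zero, and allow many zeros on each circle, subject to a bound on their number. The bound is sharp. Beyond it there are open sets of maps with no oscillating wandering domain, and open sets in which every map has one.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the iteration of transcendental entire maps over $\Cp$. The subject was opened by B\'ezivin~\cite{Bez}, and was carried to the Berkovich affine line by Favre, Kiwi and Trucco~\cite{FKT} and by Fan and Wang~\cite{FW}. The \emph{Fatou set} of such a map is the largest open subset of the Berkovich line on which the iterates form a normal family. A component of it that is not eventually periodic is a \emph{wandering domain}. A point is \emph{oscillating} if its orbit is unbounded but does not tend to $\infty$, and a wandering domain is \emph{oscillating} if it contains such a point.

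Benedetto~\cite{Ben02,Ben06} found $p$-adic wandering domains for a dense set of parameters in a family of polynomials. Fern\'andez~\cite{Fer} extended this to perturbations of that family, and Rivera-Letelier~\cite{RL25} computed the diameters of some of these domains. They all have bounded orbits. Domains that escape to $\infty$ appear in~\cite{FKT,FW}. Oscillating ones were constructed by Esparza-Amador and Kiwi~\cite{EK}, whose theorem is our starting point.

\medskip
Put $\varrho=p^{-1/(p-1)}$. Let $\br=(R_j)_{j\ge1}$ be a strictly increasing unbounded sequence in $|\Cp^\times|$ with $R_1>\varrho$, and let $\bm=(m_j)_{j\ge 1}$ be a sequence of positive integers. Denote by $\cC(\br,\bm)$ the set of arrays $\bc=(c_{j,i})$, with $j\geq 1$ and $1\le i\le m_j$, such that $|c_{j,i}|=R_j$. To each of them we attach the map
\[
f_\bc(z)=\frac{z^p}{p}\prod_{j\ge1}\prod_{i=1}^{m_j}\Bigl(1-\frac{z}{c_{j,i}}\Bigr).
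\]
All these maps have the same maximum modulus function,
\[
\varphi(r)=p\,r^p\prod_{j\ge1}\max\{1,r/R_j\}^{m_j}.
\]
Say that \emph{density holds in $\cC(\br,\bm)$} if, for every $\bc$ and all positive numbers $\varepsilon_{j,i}$, there is $\bc'\in\cC(\br,\bm)$ with $|c'_{j,i}-c_{j,i}|<\varepsilon_{j,i}$ such that $f_{\bc'}$ has an oscillating wandering domain. The main theorem of~\cite{EK} says that density holds when every $m_j$ equals $1$, $R_1>p$, and $\br$ is generic, meaning that no $R_j$ lies in the forward $\varphi$-orbit of an earlier $R_i$. Its proof perturbs infinitely many zeros.

One would like to know whether density holds for all $\br$ and $\bm$. It does not, and the dividing condition is
\begin{equation}\label{eq:S}
\liminf_{j\to\infty}\frac{m_j}{\log\varphi(R_j)}=0. \tag{S}
\end{equation}

\begin{introtheorem}\label{t:A}
Assume \eqref{eq:S}. Let $\bc\in\cC(\br,\bm)$, choose any one entry of $\bc$, and let $\varepsilon>0$. This entry can be moved by less than $\varepsilon$, with all the others kept fixed, so that the resulting map has an oscillating wandering domain. Also, $\lambda f_\bc$ has an oscillating wandering domain for some $\lambda$ with $|\lambda-1|<\varepsilon$.
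\end{introtheorem}

Condition \eqref{eq:S} holds for every $\br$ when $\bm$ is bounded, so Theorem~\ref{t:A} contains the theorem of~\cite{EK}. When \eqref{eq:S} fails the picture can be entirely different. Below, $|m_j|$ is the $p$-adic absolute value of $m_j$.

\begin{introtheorem}\label{t:B}
Assume that $R_{j+1}/R_j\to\infty$ and
\begin{equation}\label{eq:div}
\varphi(R_j)\,|m_j|^{m_j}\le\varrho\quad\text{for all }j.
\end{equation}
If \eqref{eq:S} fails, then there are $\delta>0$ and $\bc^+,\bc^-\in\cC(\br,\bm)$ such that:
\begin{enumerate}
\item if $|c_{j,i}-c^+_{j,i}|\le\delta R_j$ for all $j,i$, then $f_\bc$ has an oscillating wandering domain;
\item if $|c_{j,i}-c^-_{j,i}|\le\delta R_j$ for all $j,i$, then $f_\bc$ has none.
\end{enumerate}
\end{introtheorem}

So, under the hypotheses in the first sentence of Theorem~\ref{t:B}, density holds if and only if \eqref{eq:S} does. The two theorems also give the exact rate of growth up to which density holds with no further assumption.

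\begin{introcorollary}\label{c:C}
For an unbounded nondecreasing function $\nu$, the following are equivalent:
\begin{enumerate}
\item $\nu(r)=O(\log r)$ as $r\to\infty$;
\item density holds in every family $\cC(\br,\bm)$ whose maps have at most $\nu(r)$ zeros in $\{|z|\le r\}$ for all large $r$.
\end{enumerate}
Moreover, for every $\theta>0$ there is a family with $\limsup m_j/\log\varphi(R_j)<\theta$ in which density fails.
\end{introcorollary}

In terms of the maximum modulus, the threshold is $\log\varphi(r)=O((\log r)^2)$. We do not decide every individual family: those outside the hypotheses of both theorems are only partly covered (see Remark~\ref{r:end}).

Theorem~\ref{t:A} does not depend on the special form of $f_\bc$. We deduce it from Theorem~\ref{t:main}, which applies to any transcendental entire map with an inseparable cycle. One consequence is that if $f$ satisfies \eqref{eq:S} and is wildly ramified at some point, then some map $af+b$ has an oscillating wandering domain (Corollary~\ref{c:wild}).

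The general plan, in which long contracting stays near an inseparable cycle alternate with adjustments of the parameter, is due to Benedetto. It was adapted to oscillating orbits in~\cite{EK}. In those works the adjustments are made near an explicit repelling fixed point, and transversality is checked by computation. Under \eqref{eq:S} there may be no repelling periodic point in $\Cp$ at all. In that case we use non-repelling fixed points near large zeros. When a repelling cycle does exist, we get transversality from a rigidity argument.

\medskip
The paper is organized as follows. Section~\ref{s:prelim} fixes notation and collects basic facts. In Section~\ref{s:itin} we state Theorem~\ref{t:main} and deduce Theorem~\ref{t:A}. We then state Lemmas~\ref{l:wild}, \ref{l:far} and~\ref{l:shrink}, and prove Theorem~\ref{t:main} assuming them. The first two lemmas are proved in Section~\ref{s:exc}. Section~\ref{s:vel} contains the rigidity argument, and Section~\ref{s:shrink} proves the third lemma. Theorem~\ref{t:B} and Corollary~\ref{c:C} are proved in Section~\ref{s:stable}.

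\section{Preliminaries}\label{s:prelim}

\subsection{Disks and analytic maps}
See~\cite{BenBook} for background. We write $D(a,r)$ and $\oD(a,r)$ for open and closed disks in $\Cp$. Radii are taken in $|\Cp^\times|=p^{\mathbb Q}$, and $\rad V$ is the radius of $V$. The $n$-th iterate of $f$ is $f^n$.

Let $h=\sum b_k(z-a)^k$ be analytic on $V=\oD(a,r)$. Its supremum norm is $|h|_V=\max|b_k|r^k$, written $|h|_r$ when $a=0$. If $h$ is not constant, then $h(V)$ is the closed disk about $h(a)$ of radius $\max_{k\ge1}|b_k|r^k$. The largest $k$ attaining this maximum is the \emph{degree} of $h$ on $V$. It is the number of preimages in $V$, with multiplicity, of each point of $h(V)$. In particular, an analytic function with infinitely many zeros in $V$ vanishes identically. We will use three consequences constantly.
\begin{itemize}
\item[(D1)] If $|\tilde h-h|_V<\rad h(V)$, then $\tilde h(V)=h(V)$.
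\item[(D2)] If $W\subset h(V)$ is a closed disk and $h(a)\in W$, then $h(V')=W$ for some closed disk $V'\subset V$ containing $a$.
\item[(D3)] Both $|h'|_V$ and the Lipschitz constant of $h$ on $V$ are at most $\rad h(V)/\rad V$.
\end{itemize}

Let $f$ be a transcendental entire map and $\varphi(r)=|f|_r$. Then $f$ has infinitely many zeros, $\log\varphi(r)/\log r\to\infty$, and $f(\oD(0,r))=\oD(0,\varphi(r))$ for large $r$. Condition \eqref{eq:S} makes sense for $f$: let $R_j$ be the distinct absolute values of its nonzero zeros, and $m_j$ the number of zeros on $|z|=R_j$. The condition depends only on the degrees and images of large disks. Hence it is preserved when $f$ is composed, on either side, with an affine map.

\subsection{Fatou--Julia sets}
We use the following results, all recalled or proved in~\cite[Sections 1 and 2]{EK}. A family of analytic maps on a Berkovich open disk is normal if its members all omit a fixed open disk~\cite{FKT}. Fatou components of a transcendental entire map are bounded~\cite[Theorem 6.5]{FKT}. If one point of a Fatou component is oscillating, then all are~\cite[Proposition 2.1]{EK}.

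\begin{lemma}\label{l:fatou}
Let $f$ be a transcendental entire map, and let $D$ and $O$ be closed disks with $f^n(D)\cap O=\emptyset$ for all $n\geq 0$. Then every oscillating point of $D$ lies in an oscillating wandering domain. Conversely, every oscillating wandering domain contains an oscillating point of $\Cp$.
\end{lemma}

\begin{proof}
Let $x\in D$ be oscillating. On the Berkovich open disk of center $x$ and radius $\rad D$, the iterates omit a Berkovich open disk inside $O$. So $x$ is in the Fatou set. Its component is not eventually periodic, because components are bounded and the orbit of $x$ is not. The converse holds because Fatou components are open and $\Cp$ is dense in the Berkovich line.
\end{proof}

\subsection{Division}

\begin{lemma}\label{l:div}
Let $F$ be analytic of degree $d$ on $\oD(0,r)$, with image $\oD(0,r')$. Every analytic function $H$ on $\oD(0,r)$ can be written uniquely as
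\[
H(z)=\sum_{i=0}^{d-1}z^iH_i(F(z)),
\]
with $H_i$ analytic on $\oD(0,r')$. Moreover, $|H|_r=\max_i r^i|H_i|_{r'}$.
\end{lemma}

\begin{proof}
Rescale so that $r=r'=1$, and let $P$ be the Taylor polynomial of $F$ of degree $d$. For $0\le i<d$ and $j\ge0$, the polynomial $z^iP(z)^j$ has norm $1$, degree $i+dj$, and a unit as leading coefficient. These polynomials therefore form an orthonormal basis of the analytic functions on $\oD(0,1)$. The functions $z^iF(z)^j$ differ from them by at most $|F-P|_1<1$, so they also form an orthonormal basis.
\end{proof}

\section{Oscillating itineraries}\label{s:itin}

\subsection{Wild cycles}
We say that $f$ has a \emph{wild cycle} if there are a closed disk $O$ and $q\ge1$ such that
\[
f^q(O)=O\qquad\text{and}\qquad |(f^q)'|_O<1 .
\]
Equivalently, the type II point associated with $O$ is an inseparable periodic point, a notion studied by Rivera-Letelier~\cite{RL05}.

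\begin{theorem}\label{t:main}
Let $f$ be a transcendental entire map with a wild cycle. Assume that $f$ satisfies \eqref{eq:S} or has a repelling periodic point in $\Cp$. Let $u=1$, or let $u(z)=z/(z-c)$ where $c\ne0$ is a zero of $f$. Then there are arbitrarily small $t\in\Cp$ for which
\[
f_t=(1+tu)f
\]
has an oscillating wandering domain.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Write $f_\bc=z^pH/p$ and $O=\oD(0,\varrho)$. On $O$ we have $|H|=1$ and $|H'|\le1/R_1$. Hence $f_\bc(O)=O$ and $|f_\bc'|_O\le\max\{1/p,\varrho/R_1\}<1$, so Theorem~\ref{t:main} applies. Multiplication by $1+tz/(z-c)$ replaces one factor $1-z/c$ by $1-(1+t)z/c$. This proves the first assertion, and $u=1$ gives the second.
\end{proof}

\begin{corollary}\label{c:wild}
Let $f$ be a transcendental entire map satisfying \eqref{eq:S}, whose local degree at some point of the Berkovich line is divisible by $p$. Then $af+b$ has an oscillating wandering domain for some $a\in\Cp^\times$ and $b\in\Cp$.
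\end{corollary}

\begin{proof}
The local degree is constant on a short arc from the given point towards $\infty$. So there is a closed disk $V$ on which the Taylor series of $f$ has a single dominant nonconstant term, with exponent divisible by $p$. Then $|f'|_V<\rad f(V)/\rad V$. If $A$ is affine and $A(f(V))=V$, then $A\circ f$ has a wild cycle. Apply Theorem~\ref{t:main} to $A\circ f$ with $u=1$.
\end{proof}

\subsection{Normalization}\label{s:norm}
From here to the end of Section~\ref{s:shrink}, we work under the hypotheses of Theorem~\ref{t:main}. Conjugate by an affine map so that $O=\oD(0,1)$. In the new coordinate the family reads
\[
f_t=f+tg,\qquad g=u\cdot(f-b),
\]
where $b\in\Cp$ and $u$ is a rational function with $u(\infty)=1$. Put $F_t=f_t^q$, and let $d$ be the degree of $F_0$ on $O$. Note that $p$ divides $d$.

Choose $\rho>1$ so close to $1$ that $F_0$ has degree $d$ on
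\[
\Delta=\oD(0,\rho)
\]
and $|F_0'|_\rho\le\kappa$ for some $\kappa<1$. Choose $R_0>\max\{\rho,|b|\}$ so that $|u(z)|=1$ for $|z|\ge R_0$, and so that $\varphi(r)\ge2r$ and $f(\oD(0,r))=\oD(0,\varphi(r))$ for $r\ge R_0$. Since $|F_0|_r\ge r^d$ for $r\ge1$, there is $N_0$ with $f^{N_0}(\Delta)=\oD(0,r_0)$ and $r_0\ge R_0$.

Let $T$ be a closed disk about $0$, so small that for all $t\in T$,
\begin{equation}\label{eq:T}
|t|<1,\qquad |F_t-F_0|_\rho\le\kappa,\qquad |f_t^{N_0}-f^{N_0}|_\rho\le1 .
\end{equation}
As $T$ may be arbitrarily small, it is enough to find one $t\in T$ with an oscillating wandering domain. For $t\in T$, the map $F_t$ has degree $d$ on $O$ and on $\Delta$, and
\begin{equation}\label{eq:near}
F_t(O)=O,\qquad |F_t(z)|=|z|^d\ \text{ for }1<|z|\le\rho,\qquad |F_t'|_\rho\le\kappa .
\end{equation}
Fix $M>0$ with $|\partial_tF_t|\le M$ on $T\times\Delta$. The Taylor coefficients of $F_t$ at points of $\Delta$ are bounded by $\rho^d$. So, with $\eta=\kappa\rho^{-d}$,
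\begin{equation}\label{eq:contr}
|F_t(z)-F_t(z')|\le\kappa|z-z'|\qquad\text{for }z,z'\in\Delta\text{ with }|z-z'|\le\eta .
\end{equation}
Far from the origin, we have
\begin{equation}\label{eq:far}
|g(z)|=|f(z)-b|=|f_t(z)-b|\ \text{ for }|z|\ge R_0,\qquad |g|_r=\varphi(r)\ \text{ for }r\ge R_0 .
\end{equation}

\subsection{Outline of the proof}
We follow the orbit of one point as a function of the parameter. If $Y$ is analytic on a closed disk $T'\subset T$, we put
\[
Y_n(t)=f_t^n(Y(t)).
\]
We say that $Y$ \emph{sweeps} a disk $W$ on $T'$ if $Y(T')=W$. A \emph{far disk} is a closed disk $U$, contained in a circle $|z|=R_U>R_0$, such that $f(U)=\oD(0,R_U)$.

Once the orbit sweeps $\Delta$, it can be kept near the wild cycle for as long as we like, at a bounded cost in the size of the parameter disk.

\begin{lemma}[Wild excursion]\label{l:wild}
Suppose that $Y$ sweeps $\Delta$ on $T'$. For each $\ell\ge1$ there is a closed disk $T'_\ell\subset T'$, of radius at least $\rad T'/\rho$, on which $Y_{qj}$ takes values in $\Delta$ for $0\le j\le\ell$ and $Y_{q\ell}$ sweeps $\Delta$. If $\ell$ is large, then $|Y_{q\ell}'|\le M$ on $T'_\ell$.
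\end{lemma}

The orbit can also be sent far away and brought back.

\begin{lemma}[Far excursion]\label{l:far}
\leavevmode
\begin{enumerate}
\item There are far disks with $R_U$ arbitrarily large. If \eqref{eq:S} holds, there are far disks with $\rad U/R_U$ arbitrarily small.
\item If $Y$ sweeps a far disk $U$ on $T'$, then $Y_1$ sweeps $\oD(0,R_U)$ on $T'$.
\item For each far disk $U$ there is $N$ such that, whenever $Y$ sweeps $\Delta$ on a closed disk $T'\subset T$, the function $Y_N$ sweeps $U$ on some closed subdisk of $T'$.
\end{enumerate}
\end{lemma}

These two lemmas produce nested parameter disks. Since $\Cp$ is not spherically complete, their intersection could be empty. The heart of the proof is to make their radii tend to $0$, in a number of iterations that does not depend on the length of the preceding wild excursion.

\begin{lemma}[Shrinking]\label{l:shrink}
There is a closed disk $T_0\subset T$ with the following properties.
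\begin{enumerate}
\item For some $x\in\Cp$ and $L\geq 1$, the function $t\mapsto f_t^L(x)$ sweeps $\Delta$ on a closed subdisk of $T_0$.
\item Let $Y$ sweep $\Delta$ on $T'\subset T_0$, and let $\varepsilon>0$. Then there is $n$ such that, for every large $\ell$, there are $n'\le n$ and a closed disk $T''\subset T'_\ell$ of radius at most $\varepsilon$ on which $Y_{q\ell+n'}$ sweeps $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}, assuming Lemmas~\ref{l:wild}, \ref{l:far} and~\ref{l:shrink}]
Take $x$, $L_1=L$ and a disk $T_1\subset T_0$ as in Lemma~\ref{l:shrink}(1). Let $D$ be a closed disk about $x$, so small that $\rad f_t^{L_1}(D)\le\eta$ for all $t\in T_1$. We construct nested closed disks $T_k$ and increasing times $L_k$ such that:
\begin{itemize}
\item[(a)] $t\mapsto f_t^{L_k}(x)$ sweeps $\Delta$ on $T_k$;
\item[(b)] $\rad f_t^{L_k}(D)\le\eta$ for all $t\in T_k$;
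\item[(c)] $\rad T_{k+1}\le1/k$, and $|f_t^{L_{k+1}-1}(z)|\ge k$ for all $t\in T_{k+1}$ and $z\in D$.
\end{itemize}

Suppose that $T_k$ and $L_k$ satisfy (a) and (b), and put $Y(t)=f_t^{L_k}(x)$. Choose a far disk $U$ with $R_U\ge k$, and let $N$ be given by Lemma~\ref{l:far}(3). Let $n$ be given by Lemma~\ref{l:shrink}(2) with $T'=T_k$ and $\varepsilon=1/k$. Let $C$ be a Lipschitz constant on $\Delta$ for all the maps $f_t^j$ with $t\in T$ and $j\le n+N+1$. Only now choose $\ell$, large enough for Lemma~\ref{l:shrink}(2) and such that $C\kappa^\ell\le1$.

We get $n'\le n$ and a disk $T''\subset T'_\ell$ of radius at most $1/k$ on which $Y_{q\ell+n'}$ sweeps $\Delta$. On a subdisk of $T''$, the function $Y_{q\ell+n'+N}$ sweeps $U$, and the next iterate sweeps $\oD(0,R_U)\supset\Delta$. By (D2), this next iterate sweeps $\Delta$ on a further subdisk $T_{k+1}$. Put $L_{k+1}=L_k+q\ell+n'+N+1$. Then (a) holds for $k+1$.

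Let $t\in T_{k+1}$. By Lemma~\ref{l:wild} and \eqref{eq:contr}, the disk $f_t^{L_k+q\ell}(D)$ lies in $\Delta$ and has radius at most $\kappa^\ell\eta$. So its next $n'+N+1$ iterates have radius at most $C\kappa^\ell\eta\le\eta$. This gives (b) for $k+1$. It also gives (c), because $f_t^{L_{k+1}-1}(D)$ meets $U$ and $\eta<1<R_U$.

The disks $T_k$ have a common point $t$. By (a) and (c), the point $x$ is oscillating for $f_t$. By (c), every point of $D$ has an unbounded orbit, so no iterate of $D$ meets the periodic disk $O$. Lemma~\ref{l:fatou} finishes the proof.
\end{proof}

\section{Excursions}\label{s:exc}

\begin{proof}[Proof of Lemma~\ref{l:wild}]
Choose $t_0\in T'$ with $Y(t_0)=0$. Let $T'_\ell$ be the closed disk about $t_0$ on which $Y$ sweeps $\oD(0,\rho^{1/d^\ell})$. By (D3), its radius is at least $\rad T'/\rho$. By \eqref{eq:near}, for $j\le\ell$ the maximum of $|Y_{qj}|$ on $T'_\ell$ is $\rho^{1/d^{\ell-j}}$, and $Y_{qj}(t_0)\in O$. In particular $Y_{q\ell}$ sweeps $\Delta$. The chain rule gives $|Y_{q(j+1)}'|\le\max\{M,\kappa|Y_{qj}'|\}$ on $T'_\ell$ for $j<\ell$. Hence $|Y'_{q\ell}|\le\max\{M,\kappa^\ell|Y'|_{T'}\}$, which equals $M$ for large $\ell$.
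\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:far}]
(1) Let $a$ be a zero of $f$ with $R=|a|>R_0$, and let $m$ be the number of zeros on $|z|=R$. Since $f(\oD(a,R))=\oD(0,\varphi(R))$ and $\varphi(R)>R$, there is $s<1$ such that $U=\oD(a,sR)$ is a far disk. On closed disks about $a$ of radius less than $R$, the degree of $f$ is at most $m$. Therefore $R=\rad f(U)\ge\varphi(R)s^m$, that is,
\[
\log s\le-\frac{\log\varphi(R)-\log R}{m}.
\]
As $\log R=o(\log\varphi(R))$, condition \eqref{eq:S} makes $s$ arbitrarily small.

(2) The function $f\circ Y$ sweeps $\oD(0,R_U)$. By \eqref{eq:far}, $|tg(Y(t))|\le|t|R_U$. Now apply (D1).

(3) By \eqref{eq:T} and (D1), $Y_{N_0}$ sweeps $\oD(0,r_0)$ on $T'$. If $Y_n$ sweeps $\oD(0,r)$ with $r\ge R_0$, then $Y_{n+1}$ sweeps $\oD(0,\varphi(r))$, by \eqref{eq:far} and (D1). So the image of $Y_N$ contains $U$ for some $N$ that depends only on $R_U$. Apply (D2).
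\end{proof}

\section{Velocities of preimages}\label{s:vel}

In this section we assume that some $f_t$ with $t\in T$ has a repelling periodic point in $\Cp$, of exact period $q'$. By the implicit function theorem, it continues to an analytic function $w$ on a closed disk $T^*\subset T$, with $w(t)$ repelling of exact period $q'$ for $f_t$. We will show that some preimage of $w(t)$ in $\Delta$ moves with speed greater than $M$.

Call $t_0\in T^*$ \emph{regular} if, whenever $f_{t_0}^e(y_0)=w(t_0)$ with $e\ge0$, there is a factorization near $(t_0,y_0)$,
\begin{equation}\label{eq:branch}
f_t^e(y)-w(t)=(y-y(t))^\mu H(t,y),
\end{equation}
in which $y(\cdot)$ and $H$ are analytic, $y(t_0)=y_0$, and $H(t_0,y_0)\ne0$.

All but countably many parameters are regular. Indeed, by Weierstrass preparation and the separability of $\Cp$, the zero set of $f_t^e(y)-w(t)$ is covered by countably many bidisks on each of which this function is a unit times a monic polynomial in $y$. In characteristic zero, the square-free part of such a polynomial has nonzero discriminant. Away from the finitely many zeros of the discriminant, the implicit function theorem gives \eqref{eq:branch}.

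For regular $t_0$, let $\cB$ be the set of all iterated preimages of $w(t_0)$ under $f_{t_0}$. It is completely invariant. The \emph{velocity} of $y_0\in\cB$ is $V(y_0)=y'(t_0)$, with $y(\cdot)$ as in \eqref{eq:branch}. It does not depend on $e$, because a branch for $e$ is also a branch for $e+q'$. Since $f_t$ maps branches to branches,
\begin{equation}\label{eq:vel}
V(f_{t_0}(y))=g(y)+f_{t_0}'(y)V(y)\qquad\text{for }y\in\cB .
\end{equation}

\begin{lemma}\label{l:affine}
For all but at most two $t\in T$, no function $v(z)=\alpha z+\beta$ satisfies $v\circ f_t=g+f_t'v$.
\end{lemma}

\begin{proof}
The assertion is invariant under affine conjugacy, so we use the original coordinate of Theorem~\ref{t:main}. There the equation reads $\alpha f_t+\beta=uf+(\alpha z+\beta)f_t'$.

If $\beta=0$, then $\alpha zf_t'/f_t=\alpha-u/(1+tu)$ is rational. As $f_t$ has infinitely many zeros, $\alpha=0$. Then $u=0$, which is absurd.

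So $\beta\ne0$. Evaluating at any zero $z$ of $f$ that is not a pole of $u$, we get
\[
(1+\alpha z/\beta)(1+tu(z))f'(z)=1 .
\]
There are infinitely many such $z$. Hence the rational function $(1+\alpha z/\beta)(1+tu(z))$ is the same for all the parameters $t$ that admit a solution. If $u=1$, its value at $0$ determines $t$. If $u=z/(z-c)$, its product with $z-c$ is a nonzero polynomial of degree at most $2$ that vanishes at $c/(1+t)$. This leaves at most two values of $t$.
\end{proof}

\begin{proposition}\label{p:fast}
There are a regular parameter $t_0$ and a point $y_0\in\cB$ with $|y_0|<\rho$ and $|V(y_0)|>M$.
\end{proposition}

The main step below is a cancellation in a sum over a fiber of $F_{t_0}$. It is a form of the smallness of traces in wildly ramified extensions, familiar from Tate's work~\cite{Tate}.

\begin{proof}
Take a regular $t_0$ that is not exceptional in Lemma~\ref{l:affine}. Write $F=F_{t_0}$, and let $G$ be the derivative $\partial_tF_t$ at $t_0$. Iterating \eqref{eq:vel} gives $V\circ F=G+F'V$ on $\cB$. Fix $\rho_1\in(1,\rho)$ and suppose, for a contradiction, that $V$ is bounded on $\cB_1=\cB\cap\oD(0,\rho_1)$.

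The set $\cB$ misses $O$, because all periodic points in $O$ are attracting. The set $\cB_1$ is not empty, because the disks $F^n(\oD(0,\rho_1))$ exhaust $\Cp$. By \eqref{eq:near}, each $y\in\cB_1$ has $d$ preimages in $\cB_1$ under $F$, counted with multiplicity, and they have absolute value $|y|^{1/d}$. In particular $\cB_1$ contains points with absolute value arbitrarily close to $1$.

\smallskip
\emph{Step 1: an approximate solution.}
For $H$ analytic on $\oD(0,\rho_1)$, let $\pi(H)$ be the function $H_0$ of Lemma~\ref{l:div}. The map $v\mapsto\pi(G+F'v)$ is a $\kappa$-contraction of the space of analytic functions on $\oD(0,\rho_1^d)$. Let $v$ be its fixed point. Then
\[
\Theta:=G+F'v-v\circ F=\sum_{i=1}^{d-1}z^i\Theta_i(F(z))
\]
for some analytic functions $\Theta_i$ on $\oD(0,\rho_1^d)$. The function $\xi=V-v$ is bounded on $\cB_1$, and
\begin{equation}\label{eq:xi}
\xi(F(z))=\Theta(z)+F'(z)\xi(z)\qquad\text{whenever }z,F(z)\in\cB_1 .
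\end{equation}
Iterate \eqref{eq:xi} along a backward orbit in $\cB_1$, and use $|F'|\le\kappa$. For $y\in\cB_1$ and any preimage $z\in\cB_1$ of $y$, we obtain
\begin{equation}\label{eq:xibound}
|\xi(y)|\le|\Theta|_{|y|},\qquad|\xi(y)-\Theta(z)|\le\kappa|\Theta|_{|y|}.
\end{equation}

\smallskip
\emph{Step 2: $\Theta=0$.}
Take $y\in\cB_1$ with $|y|=r^d$. Assume that $r$ is so close to $1$ that $F'$ has no zero of absolute value $r$, and that no nonzero $\Theta_i$ has a zero of absolute value $r^d$. The preimages $z_1,\dots,z_d\in\cB_1$ of $y$ are then distinct. On $\oD(0,r)$ we can write $F-y=QE$, where $Q=\prod(z-z_i)$ and $|E|\equiv1$. Consider the polynomial
\[
P(z)=-\xi(y)+\sum_{i=1}^{d-1}\Theta_i(y)z^i .
\]
By \eqref{eq:xi}, $P(z_i)=-Q'(z_i)E(z_i)\xi(z_i)$. Lagrange interpolation gives
\[
P=-\sum_{i=1}^d\tau_i,\qquad\text{where}\quad\tau_i(z)=E(z_i)\,\xi(z_i)\,\frac{Q(z)}{z-z_i}.
\]
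By \eqref{eq:xibound}, $|\tau_i|_r\le|\Theta|_r\,r^{d-1}$.

Fix $\theta<1$ with $\theta^d>\kappa$, independently of $r$. Group the $z_i$ into clusters by the relation $|z_i-z_j|\le\theta$. We claim that the size of each cluster is divisible by $p$. Write $F(z_i+h)=y+\sum b_kh^k$. Then $|b_d|=1$, while $|F'|\le\kappa$ forces $|b_k|\le\kappa<\theta^d$ whenever $p\nmid k$. So the degree of $F$ on $\oD(z_i,\theta)$ is divisible by $p$, and this degree is the size of the cluster.

Now let $z_i$ and $z_j$ be in the same cluster, and let $\zeta\in\cB_1$ be a preimage of $z_i$. Factoring $F-z_j$ as above, we see that the product of the distances from $\zeta$ to the $d$ preimages of $z_j$ is $|z_i-z_j|\le\theta$. So one of these preimages, $\zeta'$, satisfies $|\zeta-\zeta'|\le\theta^{1/d}$. By \eqref{eq:xibound} and (D3),
\[
|\xi(z_i)-\xi(z_j)|\le\max\{\kappa|\Theta|_r,\ |\Theta(\zeta)-\Theta(\zeta')|\}\le\theta^{1/d}|\Theta|_r .
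\]
Also $|E(z_i)-E(z_j)|\le\theta$ and $|Q/(z-z_i)-Q/(z-z_j)|_r\le\theta r^{d-1}$. Hence
\[
|\tau_i-\tau_j|_r\le\theta^{1/d}|\Theta|_r\,r^{d-1}.
\]
Summing cluster by cluster, and putting $\theta_1=\max\{|p|,\theta^{1/d}\}<1$, we get $|P|_r\le\theta_1|\Theta|_r\,r^{d-1}$. On the other hand,
\[
|P|_r\ge\max_i|\Theta_i(y)|=\max_i|\Theta_i|_{r^d}\ge\max_i|\Theta_i|_1\ge|\Theta|_1 .
\]
Letting $r\to1$ gives $|\Theta|_1\le\theta_1|\Theta|_1$. So $\Theta=0$, and $V=v$ on $\cB_1$ by \eqref{eq:xibound}.

\smallskip
\emph{Step 3: $v$ is entire.}
Suppose that $v$ is analytic on $\oD(0,r)$, with $r\ge\rho_1$, and agrees with $V$ on $\cB\cap\oD(0,r)$. The map $F$ sends $\oD(0,r)$ onto a disk $\oD(0,r')$ with $r'\ge r^d$, with some degree $d'$. Decompose
\[
G+F'v=\sum_{i=0}^{d'-1}z^iH_i(F(z))
\]
by Lemma~\ref{l:div}. If $y\in\cB\cap\oD(0,r')$, the polynomial $\sum H_i(y)z^i$ takes the value $V(y)$ at every preimage of $y$ in $\oD(0,r)$. For infinitely many such $y$, these preimages are $d'$ distinct points. Therefore $H_i=0$ for $i\ge1$, and $H_0=V$ on $\cB\cap\oD(0,r')$. Since $\cB_1$ is infinite, $H_0$ extends $v$. By repeating this, we extend $v$ to an entire function that agrees with $V$ on $\cB$.

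\smallskip
\emph{Step 4: $v$ is affine.}
By \eqref{eq:vel}, the identity $v\circ f_{t_0}=g+f_{t_0}'v$ holds on $\cB_1$, and hence everywhere. If $v$ is not affine, then for large $r$ we have $|v|_r\ge r$ and
\[
|v\circ f_{t_0}|_r=|v|_{\varphi(r)}\ge\Bigl(\frac{\varphi(r)}{r}\Bigr)^2|v|_r>\frac{\varphi(r)}{r}|v|_r\ge|g+f_{t_0}'v|_r ,
\]
by \eqref{eq:far} and (D3). So $v$ is affine, contrary to the choice of $t_0$. Thus $V$ is unbounded on $\cB_1$.
\end{proof}

\section{Shrinking Lemma}\label{s:shrink}

We prove Lemma~\ref{l:shrink}, distinguishing two cases.

\subsection{No map $f_t$ with $t\in T$ has a repelling periodic point in $\Cp$}
In this case $f$ satisfies \eqref{eq:S}. We take $T_0=T$.

For (1), choose a far disk $U$ with $\rad U/R_U\le\rad T$, and a point $x\in U$ with $f(x)\in U$. The function $t\mapsto f_t(x)=f(x)+tg(x)$ is affine, and $|g(x)|=R_U$ by \eqref{eq:far}. So it sweeps $U$ on a subdisk of $T$. By Lemma~\ref{l:far}(2) and (D2), the function $t\mapsto f_t^2(x)$ sweeps $\Delta$ on a further subdisk.

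For (2), choose a far disk $U$ with $\rad U/R_U\le\varepsilon$, and let $N$ be given by Lemma~\ref{l:far}(3). We show that $n=N+2$ works for every $\ell$. The function $X=Y_{q\ell+N}$ sweeps $U$ on some closed disk $S\subset T'_\ell$, and $X_1$ sweeps $\oD(0,R_U)$ on $S$. Since $X$ differs from a constant of absolute value $R_U$ by at most $\rad U<R_U$, the function $X_1-X$ also sweeps $\oD(0,R_U)$ on $S$. Let $t_1\in S$ be one of its zeros. Then $y=X(t_1)\in U$ is a fixed point of $f_{t_1}$, so $|f_{t_1}'(y)|\le1$ by assumption. Moreover,
\[
X_1'(t_1)=g(y)+f_{t_1}'(y)X'(t_1),\qquad|g(y)|=|y-b|=R_U .
\]
Hence $|X'(t_1)|\ge R_U$ or $|X_1'(t_1)|\ge R_U$.

In the first case put $Z=X$ and $S'=S$. In the second put $Z=X_1$, and let $S'\subset S$ be the closed disk about $t_1$ on which $X_1$ sweeps $U$. In both cases $Z$ sweeps $U$ on $S'$ and $|Z'(t_1)|\ge R_U$. By (D3), $\rad S'\le\rad U/R_U\le\varepsilon$. By Lemma~\ref{l:far}(2) and (D2), $Z_1$ sweeps $\Delta$ on a closed subdisk $T''$ of $S'$.

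\subsection{Some map $f_t$ with $t\in T$ has a repelling periodic point in $\Cp$}
Take $t_0$ and $y_0$ from Proposition~\ref{p:fast}, with $e$, $\mu$ and $y(\cdot)$ as in \eqref{eq:branch}. Let $\Lambda>1$ be the absolute value of the multiplier of $w(t_0)$. There are $\gamma,\sigma,s\in|\Cp^\times|$ and a closed disk $T_0$ about $t_0$ such that, for $t\in T_0$,
\begin{align*}
&|y(t)|\le|y_0|<\rho,\qquad |y'(t)|=|V(y_0)|>M,\\
&|f_t^e(y(t)+h)-w(t)|=\gamma|h|^\mu\quad\text{for }|h|\le\sigma,\\
&|f_t^{q'}(w(t)+h)-w(t)|=\Lambda|h|\quad\text{for }|h|\le s .
\end{align*}
Put $W=\oD(w(t_0),s)$. By (D3), $f_{t_0}^{jq'}(W)$ is a disk about $w(t_0)$ of radius at least $\Lambda^js$. So $f_{t_0}^{n_0}(W)\supset\Delta$ for some $n_0$. Shrink $T_0$ so that $|w(t)-w(t_0)|<s$ and $|f_t^{n_0}-f_{t_0}^{n_0}|_W\le1$ for $t\in T_0$.

\smallskip
\noindent\emph{Claim.} For each $\sigma'>0$ there is $n$ with the following property. If $Z$ is analytic on a closed disk $S\subset T_0$ and $(Z-y)(S)\supset\oD(0,\sigma')$, then $Z_n$ sweeps $\Delta$ on a closed subdisk of $S$.

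\smallskip
Indeed, choose $j$ so large that $\sigma''=(s\gamma^{-1}\Lambda^{-j})^{1/\mu}$ is at most $\min\{\sigma,\sigma'\}$. On a subdisk of $S$, the function $Z-y$ sweeps $\oD(0,\sigma'')$. There,
\[
|Z_{e+jq'}-w|=\gamma\Lambda^j|Z-y|^\mu ,
\]
so $Z_{e+jq'}-w$ sweeps $\oD(0,s)$. By (D1), $Z_{e+jq'}$ sweeps $W$. By (D1) again, $Z_{e+jq'+n_0}$ sweeps $f_{t_0}^{n_0}(W)\supset\Delta$. The claim follows from (D2).

\smallskip
For (1), take $x=y_0$. The function $x-y$ is not constant and vanishes at $t_0$, so the claim applies to $Z\equiv x$.

For (2), we may assume that $\varepsilon\in|\Cp^\times|$ and $\varepsilon\le\rad T'/\rho$. Let $n$ be given by the claim for $\sigma'=|V(y_0)|\varepsilon$. For large $\ell$, the function $Z=Y_{q\ell}$ sweeps $\Delta$ on $T'_\ell$ and satisfies $|Z'|\le M$ there. Since $|y|\le|y_0|<\rho$, (D1) shows that $Z-y$ has a zero $t_1\in T'_\ell$. Its derivative at $t_1$ has absolute value $|V(y_0)|$. The disk $S=\oD(t_1,\varepsilon)$ lies in $T'_\ell$ by Lemma~\ref{l:wild}, and $(Z-y)(S)\supset\oD(0,\sigma')$ by (D3). The claim now gives (2).

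This completes the proofs of Lemma~\ref{l:shrink}, Theorem~\ref{t:main} and Theorem~\ref{t:A}.\qed

\section{Stability beyond the threshold}\label{s:stable}

We return to the families $\cC(\br,\bm)$. The notation of Sections~\ref{s:itin}--\ref{s:shrink} is no longer in force. Assume the hypotheses of Theorem~\ref{t:B}, including the failure of \eqref{eq:S}.

\subsection{Shadowing}
Define $\sigma_j<1$ by $\varphi(R_j)\sigma_j^{m_j}=\varrho$. Condition \eqref{eq:div} says that $|m_j|\le\sigma_j$. Since \eqref{eq:S} fails, there is $\sigma\in|\Cp^\times|$ with $\sigma\le\sigma_j$ for all $j$. Put
\[
\eta=\sigma/p,\qquad\delta=\sigma\eta .
\]
For $z,z'\in\Cp^\times$, write $z\approx z'$ if $|z'/z-1|\le\eta$. This is congruence modulo a closed subgroup of $\Cp^\times$. Fix $j_0\ge2$ such that
\begin{equation}\label{eq:j0}
R_j>1,\qquad R_{j-1}\le\eta R_j,\qquad\varphi(\eta R_j)\ge R_j\qquad\text{for all }j\ge j_0 .
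\end{equation}

Both $\bc^+$ and $\bc^-$ will have all their entries on the $j$-th circle equal to a single point $c_j$. Given such points, put
\[
P_j(z)=\frac{z^p}{p}\prod_{i\le j}\Bigl(1-\frac z{c_i}\Bigr)^{m_i},\qquad f=\lim_{j\to\infty}P_j,\qquad B_j=D(c_j,R_j).
\]
Let $g=f_\bc$ be any map with $|c_{j,i}-c_j|\le\delta R_j$ for all $j,i$. Outside the disks $B_j$, we have $|f(z)|=|g(z)|=\varphi(|z|)$. Clearly,
\begin{equation}\label{eq:trunc}
P_{j-1}(z)\approx f(z)\qquad\text{if }|z|\le\eta R_j\text{ and }P_{j-1}(z)\ne0 .
\end{equation}

\begin{lemma}\label{l:shadow}
If $\max\{|f(z)|,|g(z)|\}>\varrho$ and $z'\approx z$, then $g(z')\approx f(z')\approx f(z)$.
\end{lemma}

\begin{proof}
If $|z-c_j|\le\sigma_jR_j$, then $|f(z)|$ and $|g(z)|$ are at most $\varphi(R_j)\sigma_j^{m_j}=\varrho$. So $|z-c_j|>\sigma_j\max\{|z|,R_j\}$ for all $j$. It follows that
\[
\Bigl|\frac{z'-c_j}{z-c_j}-1\Bigr|\le\frac{\eta}{\sigma_j}\le\frac1p .
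\]
For $|x|\le1/p$ and $m\geq 1$, we have $|(1+x)^m-1|\le|m||x|$. As $|m_j|\le\sigma_j$, this gives $(z'-c_j)^{m_j}\approx(z-c_j)^{m_j}$. Hence $f(z')\approx f(z)$. Finally,
\[
\Bigl|\frac{1-z'/c_{j,i}}{1-z'/c_j}-1\Bigr|=\frac{|z'|\,|c_{j,i}-c_j|}{R_j\,|z'-c_j|}\le\frac\delta{\sigma_j}\le\eta ,
\]
so $g(z')\approx f(z')$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:B}(1)}
Choose $c_j$ arbitrarily for $j<j_0$, and choose a point $y_{j_0}$ of absolute value $R_{j_0}$. Suppose that $c_1,\dots,c_{j-1}$ and a point $y_j$ with $|y_j|=R_j$ have been chosen. We define $c_j$ and $y_{j+1}$.

Backward $\varphi$-orbits in $(\varrho,\infty)$ decrease to $\varrho$. So there are $\ell\geq 1$ and $h\in(\varrho,1)$ with $\varphi^\ell(h)=R_{j+1}$. Let
\[
\widehat P(z)=P_{j-1}(z)(1-z/y_j)^{m_j},
\]
and choose $x$ with $|x|=h$ at which $|\widehat P^\ell|$ attains its maximum $R_{j+1}$ on that circle. For $k<\ell$, the point $\widehat P^k(x)$ then has absolute value $\varphi^k(h)$ and lies outside $B_1,\dots,B_{j-1}$ and $D(y_j,R_j)$. Choose $c_j$ so that
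\[
(1-y_j/c_j)^{m_j}=x/P_{j-1}(y_j).
\]
The right side has absolute value $h/\varphi(R_j)<1$. So $|c_j|=R_j$ and $B_j=D(y_j,R_j)$, and $P_j(y_j)=x$.

If $z\ne0$ lies outside $B_1,\dots,B_j$ and $|z'/z-1|<1$, then $|P_j(z')/\widehat P(z)-1|<1$, as one sees factor by factor. By induction, $|P_j^k(x)|=\varphi^k(h)$ for $k\le\ell$. Put $y_{j+1}=P_j^\ell(x)$.

Let $(x_n)_{n\ge0}$ be the concatenation, for $j\ge j_0$, of the blocks
\[
y_j,\ P_j(y_j),\ \dots,\ P_j^{\ell}(y_j),
\]
where $\ell$ depends on $j$. By \eqref{eq:j0}, all terms of the $j$-th block have absolute value at most $\eta R_{j+1}$. So $x_{n+1}\approx f(x_n)$ for all $n$, by \eqref{eq:trunc}. Also $|x_n|>\varrho$ for all $n$, the sequence is unbounded, and $|x_n|<1$ infinitely often.

By Lemma~\ref{l:shadow} and induction, $g^n(z)\approx x_n$ for all $n$ and all $z\approx x_0$. Thus every point of the disk $\oD(x_0,\eta|x_0|)$ is oscillating for $g$, and the iterates of this disk miss $\oD(0,\varrho)$. By Lemma~\ref{l:fatou}, $g$ has an oscillating wandering domain.\qed

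\subsection{Proof of Theorem~\ref{t:B}(2)}
Let $(a_i)_{i\ge1}$ be a dense sequence in $\Cp$. Choose the points $c_j$ recursively, subject to the following condition:
\begin{quote}
for each $i\le j$, the first point of absolute value at least $R_j$ in the $P_{j-1}$-orbit of $a_i$, if there is one, lies outside $B_j$.
\end{quote}
This excludes only finitely many of the infinitely many disks $D(c,R_j)$ with $|c|=R_j$, so it can be done.

Suppose that $g$ has an oscillating wandering domain. By Lemma~\ref{l:fatou}, it has an oscillating orbit $(x_n)$ in $\Cp$. This orbit misses the invariant disk $\oD(0,\varrho)$. Choose $i\ge j_0$ with $a_i\approx x_0$ and $|x_0|<R_i$. Let $n$ be the first time at which $|x_n|\ge R_i$ and $|x_{n+1}|\le|x_n|$; it exists because the orbit is oscillating. Then $x_n\in B_j$ for some $j\ge i$, and $|x_k|<R_j$ for $k<n$.

In fact $|x_k|\le\eta R_j$ for $k<n$. Otherwise, by \eqref{eq:j0}, the point $x_k$ would lie outside all the disks $B_1,B_2,\dots$, and $|x_{k+1}|=\varphi(|x_k|)>R_j$. Now \eqref{eq:trunc}, Lemma~\ref{l:shadow} and induction give $P_{j-1}^k(a_i)\approx x_k$ for $k\le n$. So $P_{j-1}^n(a_i)$ is the first point of absolute value at least $R_j$ in its orbit, and it lies in $B_j$. This contradicts the choice of $c_j$.\qed

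\subsection{Proof of Corollary~\ref{c:C}}
If $\nu(r)=O(\log r)$, then any family as in (2) satisfies $m_j=O(\log R_j)=o(\log\varphi(R_j))$. So density holds in it by Theorem~\ref{t:A}.

For the other assertions, fix an integer $A\ge1$ and build a family recursively. Note that $\varphi(R_j)$ depends only on $R_j$ and on the earlier radii and multiplicities. Choose $R_j$ to be a power of $p$, with $R_1\ge p$ and $R_j\ge jR_{j-1}$. Let $m_j$ be the least multiple of $p^A$ such that
\[
Am_j\ge\log_p\bigl(\varphi(R_j)/\varrho\bigr).
\]
Then \eqref{eq:div} holds and $m_j/\log\varphi(R_j)\to1/(A\log p)$. By Theorem~\ref{t:B}, density fails in this family. Taking $A$ large proves the last assertion of the corollary.

Finally, suppose that $\nu(r)/\log r$ is unbounded as $r\to\infty$. Since $\nu$ is nondecreasing, it is also unbounded along the powers of $p$. In the construction, the number $p+m_1+\dots+m_j$ of zeros in $\oD(0,R_j)$ is at most $K_j\log R_j$, where $K_j$ depends only on $A$ and the earlier choices. So we may choose each $R_j$ to make this number at most $\nu(R_j)$. The maps then have at most $\nu(r)$ zeros in $\oD(0,r)$ for all $r\ge R_1$, and (2) fails.\qed

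\begin{remark}\label{r:end}
Consider, for arbitrary $\br$ and $\bm$, a map $f=f_\bc$ whose zeros on the $j$-th circle all equal $c_j$. Then
\[
\frac{zf'(z)}{f(z)}=p+\sum_j\frac{m_jz}{z-c_j}.
\]
If \eqref{eq:div} holds, this has absolute value at most $1$ wherever $|f(z)|>\varrho$, so $f$ has no repelling periodic point in $\Cp$. Now \eqref{eq:div} is compatible with \eqref{eq:S}: let $m_j$ be the least power of $p$ with $m_j\log m_j\ge\log(\varphi(R_j)/\varrho)$. So the first case in Section~\ref{s:shrink} is needed, since the hypothesis \eqref{eq:S} does not provide a repelling cycle of $f$.

In the other direction, if $\varphi(R_j)|m_j|^{m_j}>R_j$ for some $j$, the same formula shows that the fixed points of $f$ in $D(c_j,R_j)$ are repelling. Theorem~\ref{t:main} then applies to $f$, whether or not \eqref{eq:S} holds. This explains why a condition such as \eqref{eq:div} enters our proof of Theorem~\ref{t:B}.
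\end{remark}

\end{document}
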